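# An elementary proof of Nie's theorems on degenerating Newton maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nie described the rescaling limits of a degenerating family of Newton maps and estimated the limit of its measures of maximal entropy, using dynamics on the Berkovich line. We give short proofs of both theorems by classical complex analysis. We also determine the optimal constant in the measure estimate.

## 1. Introduction

### Definitions

Let $K$ be the field of germs of meromorphic functions of $t$ at $0$. A *family* of degree $d\ge1$ is a rational function $F\in K(z)$ of degree $d$. It defines a complex rational map $F_t$ of degree $d$ for small $t\neq0$. All limits are taken as $t\to0$. We usually omit $t$, and we write composition of maps as juxtaposition.

Write $F=U/V$ in lowest terms, scaled so that the coefficients are holomorphic at $t=0$ and do not all vanish there. The *limit* of $F$ is $\overline F=U_0/V_0$, which may be a constant in $\widehat{\mathbb C}$. The *holes* of $F$ are the common zeros in $\widehat{\mathbb C}$ of $U_0$ and $V_0$, regarded as binary forms of degree $d$. Away from the holes, $F_t\to\overline F$ locally uniformly in the spherical metric. The family *tends to the indeterminacy locus* $I(d)$ if $\overline F$ is constant and its value is a hole.

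A *frame* is a family of degree one. We use the following notions of Kiwi [K].

- Frames $A,B$ are *equivalent* if $\overline{B^{-1}A}$ is nonconstant, that is, a Möbius map.
- A frame $A$ is a *rescaling* for $F$ if $\overline{A^{-1}F^qA}$ has degree at least $2$ for some $q\ge1$. The least such $q$ is the *period*, and the corresponding limit is the *rescaling limit*.
- Rescalings $A,B$ are *dynamically dependent* if $\overline{B^{-1}F^\ell A}$ is nonconstant for some $\ell\ge0$.

The Newton map of a polynomial $p$ is $N_p=z-p/p'$. A *family of Newton maps of degree $d$* is a family $N$ with $N_t=N_{P_t}$, where $P_t$ is monic of degree $d$ and has simple roots.

### The theorems

**Theorem A** (Nie [N, Theorem 1.2]). *Let $N$ be a family of Newton maps of degree $d\ge3$.*

1. *Up to equivalence, $N$ has at most $d-1$ rescalings of period $1$. Each of their limits is conjugate to a possibly degenerate Newton map, that is, to $N_p$ where $\deg p\le d$ and $p$ may have multiple roots.*
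2. *$N$ has at most $d-3$ dynamically independent rescalings of period at least $2$. Each of their limits is conjugate to a polynomial of degree at most $2^{d-3}$.*

Let $\mu_f$ denote the measure of maximal entropy of a rational map $f$. Along any family of degree at least $2$ these measures converge weakly [DF1, Theorem B].

**Theorem B** (Nie [N, Theorem 1.1]). *Let $N$ be a family of Newton maps of degree $d\ge2$ that tends to $I(d)$, and let $\mu=\lim\mu_{N_t}$. Then*
$$\mu(\{\infty\})\ge\frac d{2d-1}.$$
*If $\overline{N^q}$ is nonconstant for some $q\ge1$, then $\mu=\delta_\infty$.*

Nie states the last hypothesis as "the Gauss point is periodic". The two formulations agree, because a map fixes the Gauss point exactly when its reduction is nonconstant [BR, Corollary 9.27].

### Earlier work

For general families, DeMarco [D] proved an estimate that gives $\mu(\{\infty\})\ge1/2$ in Theorem B. Kiwi [K] showed that at most $2d-2$ independent rescalings have limits that are not postcritically finite. No bound on all rescalings holds in general [AC, L]. The count in Theorem A(1) also follows from work of Rumely [R].

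For Theorems A(2) and B, the only proofs I know are those of [N]. They analyse the fixed points, Fatou components and ramification locus of $N$ on the Berkovich line. Theorem B also uses DeMarco and Faber's Markov chain description of $\mu$ [DF2]. Later work on Newton maps [NP], on generalized rescalings [FG] and on rescalings of polynomials [HNW] likewise uses Berkovich dynamics.

### What is new

We prove Theorems A and B in full, with no Berkovich spaces, trees or Markov chains. Three observations replace that machinery.

- Far from the roots, Newton's method takes long steps. It therefore omits a distant value, and Hurwitz's theorem makes the limit a polynomial (Lemma 3).
- Zooming in on a convergent family cannot produce a nonlinear limit (Lemma 5).
- By the Gauss–Lucas theorem, every point of $\mathbb C$ lies in the convex hull of its preimages under a Newton map (Lemma 6).

We keep two ideas from [N]. One is to count free critical points, one of which is lost to an attracting fixed point. The other is to compare the mass of a disc with the mass of its image.

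Nie notes that the constant in Theorem B is not sharp. In Section 5, which is not needed for Theorems A and B, we find the sharp one.

**Theorem C.** *Let $N$ be a family of Newton maps of degree $d\ge2$ that tends to $I(d)$, and let $\mu=\lim\mu_{N_t}$. Then*
$$\mu(\{\infty\})\ \ge\ 1-\frac{\lfloor (d-1)^2/4\rfloor}{d(d-1)}\ >\ \frac34 .$$
*For every $d$, some family attains equality in the first inequality.*

### Tools

Besides the theorems of Hurwitz, Gauss–Lucas and Puiseux, the proofs of Theorems A and B use two classical facts about a rational map $f$ of degree $d\ge2$.

**Fatou's theorem** [M, Lemma 8.5]. If $f$ has a fixed point with multiplier $0<|\lambda|<1$, then some critical point of $f$ has an infinite forward orbit. (The cited lemma gives a critical point in the basin at which the Koenigs coordinate is nonzero.)

**The balance equation** [FLM, Ly]. For every bounded Borel function $\varphi$,
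$$\int\varphi\,\mathrm d\mu_f=\frac1d\int\sum_{f(z)=w}\varphi(z)\,\mathrm d\mu_f(w),\tag{1}$$
where preimages are counted with multiplicity.

## 2. Frames

Evaluating at all but finitely many points gives the composition rule
$$\overline{FE}=\overline F\circ\overline E\quad\text{unless $\overline E$ is a constant whose value is a hole of $F$.}\tag{2}$$

The next lemma is standard (see [K, Lemma 3.7]). We include its proof.

**Lemma 1.** *For every family $F$ there is an affine frame $B$ such that $\overline{B^{-1}F}$ is nonconstant. Every frame with this property is equivalent to $B$.*

*Proof.* Write $F=U/V$, scaled this time so that the coefficients of $V$ are holomorphic and one of them, say that of $z^j$, equals $1$. Let $b$ be the coefficient of $z^j$ in $U$. Let $u$ be a coefficient of $U-bV$ of least order in $t$. Then $(U-bV)/u$ has a nonzero limit with no $z^j$ term, so this limit is not proportional to $V_0$. Thus $B(z)=b+uz$ works.

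If $C$ also works, then (2) gives $\overline{C^{-1}F}=\overline{C^{-1}B}\circ\overline{B^{-1}F}$. Hence $\overline{C^{-1}B}$ is nonconstant. ∎

Taking $F$ to be a frame shows that each equivalence class $[A]$ contains an affine frame. By (2), equivalent rescalings have the same period and conjugate limits. **From now on all frames are affine.**

Fix a family $N=N_P$ of Newton maps of degree $d\geq 2$. By Lemma 1 and (2), we can define a map $N_*$ on classes by
$$N_*[A]=[B]\iff \overline{B^{-1}NA}\text{ is nonconstant}.$$
Let $e(A)$ be the degree of this limit. It depends only on $[A]$.

If $[A_i]=N_*^i[A_0]$ and $g_i=\overline{A_{i+1}^{-1}NA_i}$, then (2) gives
$$\overline{A_q^{-1}N^qA_0}=g_{q-1}\circ\dots\circ g_0 .$$
By the uniqueness in Lemma 1, $\overline{B^{-1}N^qA_0}$ is nonconstant exactly when $[B]=[A_q]$. Consequently:

> A frame is a rescaling of period $q$ exactly when its class lies on an $N_*$-cycle $[A_0],\dots,[A_{q-1}]$ of length $q$ with $\prod e(A_i)\ge2$. This product is the degree of the rescaling limit. Two rescalings are dependent exactly when their classes lie on the same cycle.

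### The roots seen from a frame

The coefficients of $P$ lie in $K$, since $P$ is the monic numerator of $z-N(z)$. Substituting $t^m$ for $t$ changes no limit, so it preserves rescalings, periods, inequivalence and independence. By Puiseux's theorem we may therefore assume that the roots $r_1,\dots,r_d$ of $P$ and the roots $c_1,\dots,c_{d-2}$ of $P''$, listed with multiplicity, lie in $K$.

Say that $A(z)=a+sz$ *sees* $x\in K$ if $A^{-1}(x)$ has a finite limit. This depends only on $[A]$, and it implies that $A$ is equivalent to $x+sz$. Call $A$ *empty* if it sees no $r_i$. Equivalently,
$$s=o(\Delta(a)),\qquad\text{where }\Delta(z)=\min_i|z-r_i|.$$

Put $\rho_i=\lim A^{-1}(r_i)\in\widehat{\mathbb C}$ and
$$p=p_A=\prod_{\rho_i\ne\infty}(z-\rho_i).$$
A scalar multiple of $P\circ A$ converges to $p$: write the factor of each unseen root as $1-z/A^{-1}(r_i)$. Since $A^{-1}NA=N_{P\circ A}$, its numerator and denominator, suitably scaled, converge to $zp'-p$ and $p'$. Its holes are therefore the multiple roots of $p$, together with $\infty$ if $\deg p<d$.

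**Lemma 2.** *Suppose that $A$ sees exactly $n$ roots.*

- *If $n=0$, then $A^{-1}NA\to\infty$ locally uniformly on $\mathbb C$, and $[A]$ is not fixed.*
- *If $n=1$, then $\overline{A^{-1}NA}$ is a constant that is not a hole, and $[A]$ is not periodic.*
- *If $n\ge2$, then $\overline{A^{-1}NA}=N_p$ is nonconstant, and $[A]$ is fixed.*

*In particular, every class on a cycle of length at least $2$ is empty.*

*Proof.* If $n=0$, then $(zp'-p,\,p')=(-1,0)$. If $p=z-\rho$, this pair is $(\rho,1)$, and by (2) all iterates of $A^{-1}NA$ have the constant limit $\rho$. If $n\ge2$, then $N_p(z)\sim(1-1/n)z$ at infinity. ∎

### Proof of Theorem A(1)

Let $A(z)=a+sz$ be a rescaling of period $1$. By Lemma 2 its limit is $N_p$, which is the limit of the degree $d$ Newton maps $A^{-1}NA$. The polynomial $p$ has at least two distinct roots, since otherwise $\deg N_p\le1$.

Let $j$ be the least index such that $\rho_1,\dots,\rho_j$ include two distinct finite values. Then $\rho_j$ is finite, it differs from every earlier $\rho_i$, and some earlier $\rho_i$ is finite. So $A$ is equivalent to $r_j+sz$, and $|s|$ is comparable to $\min_{i<j}|r_j-r_i|$. Thus $j\in\{2,\dots,d\}$ determines $[A]$. ∎

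## 3. Rescalings of higher period

**Lemma 3.** *If $A$ and $B$ are empty and $N_*[A]=[B]$, then $B^{-1}NA$ converges to a polynomial, locally uniformly on all of $\mathbb C$.*

*Proof.* Write $A(z)=a+sz$ and $B(z)=b+uz$. From $P'/P=\sum 1/(z-r_i)$ we get the classical inequality
$$|N(z)-z|\ge\Delta(z)/d .$$
Fix $R>0$. Since $A$ is empty, for small $t$ and all $z$ with $|z-a|\le R|s|$ we have
$$|N(z)-a|\ \ge\ \frac{\Delta(a)-R|s|}{d}-R|s|\ >\ \frac{\Delta(a)}{2d}.\tag{3}$$

For each $t$, let $w$ be a point of the circle $|w-a|=\Delta(a)/(2d)$ that is farthest from $b$. Then
$$|w-b|=|a-b|+\frac{\Delta(a)}{2d}\ \ge\ \frac{\Delta(b)}{2d}.$$
Since $B$ is empty, $\omega:=B^{-1}(w)$ tends to $\infty$.

Write $B^{-1}NA=U/V$, normalized as in Section 1. By (3), this map omits the value $\omega$ on $|z|<R$. So the polynomials $V-U/\omega$ have no zeros there. They converge to $V_0$, which is not identically zero because $U_0/V_0$ is nonconstant. By Hurwitz's theorem, $V_0$ has no zeros in $|z|<R$. As $R$ is arbitrary, $V_0$ is a nonzero constant. ∎

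Lemma 2 lets us apply this at every step of a cycle of length at least $2$. Composing the steps gives:

**Corollary 4.** *If $[A]$ lies on a cycle of length $q\ge2$, then $A^{-1}N^qA$ converges to a polynomial, locally uniformly on $\mathbb C$.*

**Lemma 5.** *Suppose a family $F$ converges uniformly near $c\in\mathbb C$ in the spherical metric. If $A(z)=a+sz$ with $a\to c$ and $s\to0$, then $g=\overline{A^{-1}FA}$ has degree at most $1$.*

*Proof.* Put $f=\overline F$. If $f(c)\ne c$, then $g\equiv\infty$. If $f(c)=c$, then
$$(A^{-1}FA)'(z)=F'(a+sz)\to f'(c),$$
so either $g\equiv\infty$ or $g'$ is constant. ∎

### Proof of Theorem A(2)

The limits are polynomials by Corollary 4. Let $\mathcal R$ be the set of classes of rescalings of period at least $2$. It is a union of cycles of empty classes. We claim that
$$\sum_{[A]\in\mathcal R}\bigl(e(A)-1\bigr)\le d-3.\tag{4}$$
This gives both bounds. Each cycle in $\mathcal R$ contributes at least $1$ to the sum, and its rescaling limit has degree
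$$\prod e(A_i)\le\prod2^{e(A_i)-1}\le2^{d-3}.$$

Inequality (4) follows from three statements about the list $c_1,\dots,c_{d-2}$.

**Step 1. Each $[A]\in\mathcal R$ sees at least $e(A)-1$ entries of the list.**

Let $[B]=N_*[A]$. By Lemma 3, $(B^{-1}NA)'$ converges locally uniformly on $\mathbb C$ to a nonzero polynomial of degree $e(A)-1$. So for small $t$ it has $e(A)-1$ zeros, counted with multiplicity, in a fixed large disc. This derivative is a scalar multiple of $N'\circ A$, and
$$N'=PP''/(P')^2.$$
Since $A$ is empty, $P\circ A$ has no zeros in the disc. Hence $P''\circ A$ has at least $e(A)-1$ zeros there.

**Step 2. No $c_j$ is seen by two classes in $\mathcal R$.**

Otherwise, represent the two classes by $A(z)=c_j+sz$ and $B(z)=c_j+uz$. They are inequivalent, so we may assume $s/u\to0$. Let $q$ be a common multiple of their periods. By Corollary 4, $F=B^{-1}N^qB$ converges uniformly near $0$. Lemma 5, applied to $F$ and the frame $B^{-1}A(z)=(s/u)z$, gives $\deg\overline{A^{-1}N^qA}\le1$. But this map is an iterate of a rescaling limit, a contradiction.

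**Step 3. Some $c_j$ is seen by no class in $\mathcal R$.**

Renumber the roots so that $r_2-r_1$ has the least order in $t$ among their differences, and conjugate by the frame $r_1+(r_2-r_1)z$. We may then assume that $r_1=0$, $r_2=1$, and $P$ converges to a monic polynomial $p$ of degree $d$. The map $G=N_p$ fixes $0,1,\infty$ and is not the identity, so $\deg G\ge2$. The holes of $N$ are exactly the multiple roots of $p$.

We first find a zero $c$ of $p''$ whose $G$-orbit avoids the holes. If there are no holes, any zero will do, and one exists because $d\ge3$. Otherwise $p$ has a root of multiplicity $m\ge2$, which is a fixed point of $G$ with multiplier $1-1/m$. By Fatou's theorem, $G$ has a critical point $c$ with infinite orbit. This orbit avoids $\infty$ and all roots of $p$, since these points are fixed. In particular it avoids the holes, and $G'=pp''/(p')^2$ shows that $p''(c)=0$.

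It follows that $N^q\to G^q$ uniformly near $c$, for every $q$. Choose $j$ with $c_j\to c$. A class in $\mathcal R$ that sees $c_j$ is represented by an empty frame $c_j+sz$. Then $s\to0$, because $\Delta(c_j)\le|c_j|$ is bounded. By Lemma 5 this frame is not a rescaling, a contradiction. ∎

## 4. The limiting measure

**Lemma 6.** *Let $f$ be the Newton map of a complex polynomial $P$ of degree $d\ge2$ with simple roots. If $D\subset\mathbb C$ is a closed disc with $f(D)\cap D=\emptyset$, then*
$$\mu_f(D)\le\frac{d-1}{d}\,\mu_f(f(D)).$$

*Proof.* The preimages of $w\in\mathbb C$ are the $d$ zeros of
$$Q(z)=(z-w)P'(z)-P(z).$$
The derivative $Q'(z)=(z-w)P''(z)$ vanishes at $w$. By the Gauss–Lucas theorem, $w$ lies in the convex hull of its preimages. So a point $w\in\mathbb C\setminus D$ has at most $d-1$ preimages in $D$. The same holds for the fixed point $w=\infty$. Points outside $f(D)$ have no preimages in $D$. Now apply (1) to the indicator function of $D$. ∎

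### Proof of Theorem B

Write $\mu_t=\mu_{N_t}$, and let $D$ be a closed disc. Since $N$ tends to $I(d)$, Lemma 2 shows that the identity frame is empty and that $N_t\to\infty$ uniformly on $D$. Thus $N_t(D)\cap D=\emptyset$ for small $t$, and Lemma 6 gives
$$\mu_t(D)\le\frac{d-1}{d}\,\mu_t(N_t(D))\le\frac{d-1}{d}\bigl(1-\mu_t(D)\bigr).\tag{5}$$
Hence
$$\mu(\operatorname{int}D)\le\liminf\mu_t(D)\le\frac{d-1}{2d-1}.$$
Letting $D$ exhaust $\mathbb C$ proves the first assertion.

Now suppose that some iterate of $N$ has a nonconstant limit. The class of the identity frame then lies on a cycle, whose length $q$ is at least $2$ by Lemma 2. By Corollary 4, there is a closed disc $D'$ containing $N_t^q(D)$ for all small $t$.

Equation (1) gives $\mu_t(E)\le\mu_t(N_t(E))$ for every compact set $E$. So the first inequality in (5) yields $\mu_t(D)\le\frac{d-1}{d}\mu_t(D')$. In the limit,
$$\mu(\operatorname{int}D)\le\frac{d-1}{d}\,\mu(D')\le\frac{d-1}{d}\,\mu(\mathbb C).$$
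Letting $D$ exhaust $\mathbb C$ gives $\mu(\mathbb C)=0$. ∎

This completes the proofs of both of Nie's theorems.

## 5. The sharp constant

Here we use one further published result. By DeMarco's description of the limiting measure [D, Theorems 0.1 and 0.2], if a family $F$ of degree $d\ge2$ does not tend to $I(d)$, then the forward $\overline F$-orbit of every atom of $\lim\mu_{F_t}$ contains a hole of $F$. The orbit includes the atom itself.

For a frame $A$, put $\nu_A=\lim\mu_{A^{-1}NA}=\lim (A_t^{-1})_*\mu_t$. The next formula is due to DeMarco and Faber [DF1, §2]. We recall its proof.

**Lemma 7.** *Suppose that $F=B^{-1}NA=U/V$ has a nonconstant limit $g$. Let $h(x)\geq0$ be the multiplicity of $x$ as a common zero of the forms $U_0,V_0$. Then*
$$d\cdot\nu_A(\{x\})=h(x)+\deg_xg\cdot\nu_B(\{g(x)\}).\tag{6}$$

*Proof.* The $F_t$-preimages of $w=[w_0:w_1]$ are the zeros of the form $w_1U_t-w_0V_t$. Since $g$ is nonconstant, this form is nonzero even at $t=0$. For continuous $\varphi$, continuity of roots therefore gives
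$$\sum_{F_t(z)=w}\varphi(z)\longrightarrow\sum_xh(x)\varphi(x)+\sum_{g(z)=w}\varphi(z),$$
uniformly in $w\in\widehat{\mathbb C}$. Write (1) in the coordinates $A$ and $B$ and pass to the limit. We obtain $d\cdot\nu_A=\sum_xh(x)\delta_x+g^*\nu_B$, which implies (6). ∎

Suppose that $A$ sees $n\ge2$ roots, and take $B=A$. Each hole $y$ is a fixed point of $N_{p_A}$ of local degree one. Indeed, the multiplier is $1-1/m$ at a root of multiplicity $m\ge2$, and it is $n/(n-1)$ at $\infty$. So (6) gives
$$\nu_A(\{y\})=\frac{h(y)}{d-1}.\tag{7}$$
Note also that $h(\infty)=d-n$.

### Proof of Theorem C

*The inequality.* All roots tend to $\infty$. Let $r_1$ be one that grows most slowly. Put $A(z)=r_1z$, $G=\overline{A^{-1}NA}$ and $\nu=\nu_A$. Then $p_A(1)=0$ and $p_A(0)\ne0$. So $A^{-1}NA$ does not tend to $I(d)$, and $0$ is not one of its holes. Since $A^{-1}$ shrinks every bounded set to $0$,
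$$\mu(\mathbb C)\le\nu(\{0\}).$$

We may assume that $\nu(\{0\})>0$. By DeMarco's theorem, the $G$-orbit of $0$ contains a hole. Hence $A$ sees at least two roots, for otherwise $G\equiv1$ and the only hole is $\infty$.

Let $y$ be the first hole on this orbit, let $x$ be its predecessor, and put $j=h(y)$. Then $\deg G\le d-j$. Both $x$ and $y$ map to $y$, so $\deg_xG\le d-j-1$. By (6), the masses do not decrease along the orbit from $0$ to $x$. Using (6) and (7), we get
$$\nu(\{0\})\le\nu(\{x\})=\frac{\deg_xG}{d}\cdot\frac{j}{d-1}\le\frac{j(d-1-j)}{d(d-1)}\le\frac{\lfloor(d-1)^2/4\rfloor}{d(d-1)}.$$

*Sharpness.* For $d=2$ the bound equals $1$, so every family attains it. For $d\ge3$, put $j=\lfloor(d-1)/2\rfloor$ and $k=d-j\ge2$. Let $N$ be the Newton map of
$$P(z)=\bigl(1-(tz)^k\bigr)\bigl(1-(t^{k+1}z)^j\bigr).$$
Its roots are simple and tend to $\infty$, so $N$ tends to $I(d)$.

The frame $B(z)=t^{-k}z$ sees exactly $k$ roots, so $\nu_B(\{\infty\})=j/(d-1)$ by (7). Since $P\to1$ and $t^{-k}P'\to-kz^{k-1}$,
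$$B^{-1}N=\frac{zP'-P}{t^{-k}P'}\longrightarrow\frac1{kz^{k-1}},$$
with no hole at $0$. Formula (6), with $A$ the identity and $x=0$, gives
$$\mu(\{0\})=\frac{(k-1)j}{d(d-1)}=\frac{\lfloor(d-1)^2/4\rfloor}{d(d-1)}.\qquad∎$$

For $d=3$ this is the example in [N] with roots $\pm1/t$ and $1/t^3$, for which $\mu=\frac56\delta_\infty+\frac16\delta_0$.
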